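# A short proof of the global $W^{4,p}$ estimate for the prescribed affine mean curvature and Abreu equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Le's global $W^{4,p}$ estimate for the second boundary value problem of the prescribed affine mean curvature and Abreu equations. The core of that theorem is a global Hölder estimate for the linearized Monge–Ampère equation, previously deduced from the Caffarelli–Gutiérrez Harnack inequality and Savin's boundary localization theorem. We use neither. We prove the Hölder estimate directly, under weaker boundary assumptions, from the Aleksandrov–Bakelman–Pucci maximum principle, John's lemma and integration by parts.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded uniformly convex domain. For a convex function $u$ with $D^2u>0$, write $(u^{ij})=(D^2u)^{-1}$ and $U^{ij}=(\det D^2u)\,u^{ij}$. Subscripts on functions denote derivatives, and repeated indices are summed. Consider the problem
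$$
U^{ij}w_{ij}=f,\quad w=(\det D^2u)^{\theta-1}\quad\text{in }\Omega,\qquad u=\varphi,\quad w=\psi\quad\text{on }\partial\Omega. \tag{1}
$$
This is the prescribed affine mean curvature equation when $\theta=1/(n+2)$, and Abreu's equation when $\theta=0$.

**Theorem 1** (Le [L1, Theorem 1.2]). *Let $n<p<\infty$, $\theta<1/n$ and $\partial\Omega\in C^{3,1}$. Let $\varphi\in W^{4,p}(\Omega)$, $\psi\in W^{2,p}(\Omega)$ with $\inf_\Omega\psi>0$, and $f\in L^p(\Omega)$ with $f\le0$. Then every uniformly convex solution $u\in C^4(\overline\Omega)$ of (1) satisfies*
$$\|u\|_{W^{4,p}(\Omega)}\le C,$$
*where $C$ depends only on $n,p,\theta,\Omega,\|f\|_{L^p},\|\varphi\|_{W^{4,p}},\|\psi\|_{W^{2,p}}$ and $\inf_\Omega\psi$.*

The maximum principle bounds $w$ above and below. Once $w$ has a Hölder bound, Schauder theory for the Monge–Ampère equation applies. The difficulty is to obtain the Hölder bound with no control on the eigenvalues of $U$. The next theorem does this.

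**Theorem 2.** *Let $\partial\Omega\in C^{1,1}$, $\varphi\in C^{1,1}(\overline\Omega)$ and $\alpha\in(0,1]$. Let $u\in C^2(\Omega)\cap C(\overline\Omega)$ be convex, with*
$$0<\lambda\le\det D^2u\le\Lambda\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega .$$
*Then every $v\in C(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ satisfies*
$$\|v\|_{C^{0,\beta}(\overline\Omega)}\le C\left(\|v\|_{C^{0,\alpha}(\partial\Omega)}+\|U^{ij}v_{ij}\|_{L^n(\Omega)}\right).$$
*Here $\beta\in(0,1)$ depends only on $n,\lambda,\Lambda,\alpha$, and $C$ depends also on $\Omega$ and $\|\varphi\|_{C^{1,1}}$.*

### Previous work

Trudinger and Wang [TW] proved the $W^{4,p}$ estimate for bounded $f\le 0$. Le [L1] obtained Theorem 1 by proving Theorem 2 for $C^3$ domains and $C^3$ data $\varphi$. Chau and Weinkove [CW] and Le [L2] later treated $f$ of arbitrary sign by finding new bounds for $\det D^2u$. We do not revisit those bounds.

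The proof of the global Hölder estimate in [L1], presented again in [L3] (see also [L4, Theorem 13.2]), rests on four results:

1. the interior Hölder estimate of Caffarelli and Gutiérrez [CG], which relies on the engulfing and covering theory of sections;
2. quadratic separation of $u$ from its tangent planes on $\partial\Omega$ [S1];
3. Savin's boundary localization theorem [S1];
4. Savin's description of the sections tangent to $\partial\Omega$ [S2].

There are other approaches to the interior estimate. Maldonado [Ma] proved Poincaré inequalities on sections and used them to obtain the Harnack inequality, working within the quasi-metric theory of sections. Rakshit and Wu [RW] avoid engulfing and covering by Moser iteration. Their constants involve derivatives of $\det D^2u$, which are not controlled in (1).

### What is new

Sections 2 and 3 prove Theorem 2 without any of the four results above. Two short arguments replace them.

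* **In the interior,** we prove oscillation decay using only three concentric sections. A logarithmic energy estimate shows that the set where a solution is very small has small measure. One application of the maximum principle then gives a pointwise lower bound. No covering lemma, engulfing property, Moser iteration or John–Nirenberg lemma is needed.
* **Near the boundary,** the shape of sections is irrelevant. It suffices to know that the section at $x$ of height $c\,\mathrm{dist}(x,\partial\Omega)^2$ stays inside $\Omega$. This follows by computing the volume of one cone, and it needs only $C^{1,1}$ data.

Several ingredients have earlier sources. The logarithmic test function is Moser's [Mo], and its use with a Poincaré inequality for this equation appears in [Ma] and [RW]. Lemma 3 uses the classical integration along segments, as does [RW]. The constant there is the supremum of $(Du(x)-Du(y))\cdot(x-y)$. We use its mean, which on a section is bounded by one integration by parts. The cone argument is in the spirit of Caffarelli's strict convexity argument [C]. The affine barrier in Section 3 and Steps 1–2 of Section 4 follow [L1].

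### Results used without proof

Apart from elementary facts about Sobolev spaces, we use the following four results. Theorem 2 needs only (A) and (B).

**(A) The ABP maximum principle** [GT, Theorem 9.1]. Let $G$ be bounded and open, and let $(a^{ij})$ be continuous and positive definite in $G$. If $z\in C(\overline G)\cap W^{2,n}_{\rm loc}(G)$ and $z\le0$ on $\partial G$, then
$$\sup_G z\le C_n\operatorname{diam}(G)\,\big\|(\det a)^{-1/n}(a^{ij}z_{ij})^-\big\|_{L^n(\{z>0\})}.$$

**(B) John's lemma** [J]. After a volume-preserving affine map, a nonempty bounded open convex set $G$ satisfies $B_r\subset G\subset B_{nr}$ for some $r>0$.

**(C) The linear $W^{2,q}$ estimate** [GT, Theorem 9.13]. Let $G$ be a bounded $C^{1,1}$ domain, $1<q<\infty$, and $(a^{ij})\in C(\overline G)$ uniformly elliptic. If $z\in W^{2,q}(G)$ has zero trace, then
$$\|z\|_{W^{2,q}}\le C\left(\|a^{ij}z_{ij}\|_{L^q}+\|z\|_{L^q}\right).$$
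The constant depends on $n,q,G$, the ellipticity constants and the modulus of continuity of $a^{ij}$.

**(D) The Monge–Ampère Schauder estimate** [TW, Theorem 1.1]. Let $\Omega$ be uniformly convex with $\partial\Omega\in C^3$, and let $\sigma\in(0,1)$. Suppose $u$ is convex, $\det D^2u\ge\lambda>0$, and $u=\varphi$ on $\partial\Omega$. Then $\|u\|_{C^{2,\sigma}(\overline\Omega)}$ is bounded in terms of $n,\sigma,\lambda,\Omega$, $\|\det D^2u\|_{C^{0,\sigma}(\overline\Omega)}$ and $\|\varphi\|_{C^{3,\sigma}(\overline\Omega)}$.

Only (D) is deep, and we use it once, exactly as [L1] does. It takes as a hypothesis the Hölder bound that we have to prove. Some boundary regularity for the Monge–Ampère equation must enter any proof of Theorem 1, since the case $f=0$, $\psi=1$ is a global estimate for $\det D^2u=1$.

## 2. Oscillation decay on sections

Let $u$ be as in Theorem 2. In this section, $c$ and $C$ are positive constants depending only on $n,\lambda,\Lambda$. Put
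$$Lz=U^{ij}z_{ij},\qquad Q(z)=U^{ij}z_iz_j .$$
Then $\det U\ge\lambda^{n-1}$ and $0<Lu=n\det D^2u\le n\Lambda$. The cofactor matrix of a Hessian is divergence free, so
$$\int\zeta\,Lz=-\int U^{ij}\zeta_iz_j \tag{2}$$
for $z\in W^{2,2}_{\rm loc}(\Omega)$ and compactly supported $\zeta\in W^{1,2}(\Omega)$. When $u$ is only $C^2$, this follows by mollifying $u$.

### Two consequences of John's lemma

Let $G\subset\Omega$ be open and convex, and choose coordinates as in (B). This change preserves volumes, $\det D^2u$ and $\det U$, and afterwards $\operatorname{diam}G\le C|G|^{1/n}$. Hence (A) gives
$$\sup_Gz\le C|G|^{1/n}\,\|(Lz)^-\|_{L^n(G\cap\{z>0\})}\qquad\text{if }z\le0\text{ on }\partial G. \tag{3}$$
Moreover, for any affine function $\ell$,
$$0\le u-\ell\le h\ \text{ in }G\quad\Longrightarrow\quad|G|\le Ch^{n/2}. \tag{4}$$
Indeed, in the same coordinates $\Delta u\ge n\lambda^{1/n}$, so $u-\ell-\frac12\lambda^{1/n}|x|^2$ is subharmonic in $B_r$. Comparing its value at $0$ with its boundary values gives $0\le h-\frac12\lambda^{1/n}r^2$, and (4) follows.

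For $x\in\Omega$, let $\ell_x(y)=u(x)+Du(x)\cdot(y-x)$, and define the section
$$S_h(x)=\{y\in\Omega:\ u(y)-\ell_x(y)<h\}.$$
If $S_h(x)\Subset\Omega$, then (3) with $z=h-(u-\ell_x)$ gives $h\le C|S_h(x)|^{2/n}$. Together with (4), this yields
$$ch^{n/2}\le|S_h(x)|\le Ch^{n/2}. \tag{5}$$

For the rest of this section we fix the center and subtract its tangent plane from $u$. Thus $u\ge0$ and $S_h=\{u<h\}$.

**Lemma 3** (Poincaré inequality). *If $S=S_h\Subset\Omega$ and $\omega\in W^{1,2}(S)$, then*
$$\left(\frac1{|S|^2}\int_S\!\int_S|\omega(x)-\omega(y)|\,dx\,dy\right)^2\le\frac{2^{n+1}nh}{|S|}\int_Su^{ij}\omega_i\omega_j .$$

*Proof.* By density we may assume $\omega\in C^1(\overline S)$. Let $q=u^{ij}\omega_i\omega_j$, so that $|D\omega\cdot\xi|^2\le q\,u_{ij}\xi^i\xi^j$ for every vector $\xi$. Integrating along the segment from $y$ to $x$ and using Cauchy–Schwarz gives $|\omega(x)-\omega(y)|\le\sqrt{AB}$, where
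$$A=(Du(x)-Du(y))\cdot(x-y),\qquad B=\int_0^1q\big(tx+(1-t)y\big)\,dt .$$
Since $u=h$ on $\partial S$, integration by parts gives
$$\int_SDu(x)\cdot(x-y)\,dx=n\int_S(h-u)\le nh|S| .$$
By symmetry in $x$ and $y$, it follows that $\iint A\le2nh|S|^2$.

For $t\ge\frac12$, the map $x\mapsto tx+(1-t)y$ sends $S$ into $S$ with Jacobian at least $2^{-n}$. For $t\le\frac12$, the same holds in the variable $y$. Hence $\iint B\le2^n|S|\int_Sq$. The lemma follows from $(\iint\sqrt{AB})^2\le\iint A\cdot\iint B$. ∎

**Lemma 4** (Growth lemma). *There is $\varepsilon=\varepsilon(n,\lambda,\Lambda)\in(0,\frac1{12})$ with the following property. Let $S_{4h}\Subset\Omega$, and let $v\in W^{2,n}_{\rm loc}(\Omega)$ satisfy*
$$v\ge0\ \text{ in }S_{4h},\qquad h^{1/2}\|Lv\|_{L^n(S_{4h})}\le\varepsilon^2,\qquad \big|S_{2h}\cap\{v\ge\tfrac12\}\big|\ge\tfrac12|S_{2h}| .$$
*Then $v\ge\varepsilon/2$ in $S_h$.*

*Proof.* The constants $C$ below do not depend on $\varepsilon$. We first show that $E=S_{2h}\cap\{v<2\varepsilon\}$ has small measure.

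Let $\eta=(1-\frac u{4h})^+$, and let $\omega=\log(v+\varepsilon)$ in $S_{4h}$. By (2), (5) and Hölder's inequality,
$$\int Q(\eta)=\frac1{4h}\int\eta\,Lu\le Ch^{n/2-1},\qquad \frac1\varepsilon\int_{S_{4h}}|Lv|\le Ch^{n/2-1}.$$
Taking $z=v$ and $\zeta=\eta^2/(v+\varepsilon)$ in (2), we get
$$
\begin{aligned}
\int\eta^2Q(\omega)&=2\int\eta\,U^{ij}\eta_i\omega_j+\int\frac{\eta^2\,Lv}{v+\varepsilon}\\
&\le\frac12\int\eta^2Q(\omega)+2\int Q(\eta)+\frac1\varepsilon\int_{S_{4h}}|Lv| .
\end{aligned}
$$
Since $\eta\ge\frac12$ in $S_{2h}$ and $Q(\omega)\ge\lambda u^{ij}\omega_i\omega_j$, this gives $\int_{S_{2h}}u^{ij}\omega_i\omega_j\le Ch^{n/2-1}$. By Lemma 3 and (5), the mean of $|\omega(x)-\omega(y)|$ over $S_{2h}\times S_{2h}$ is at most $C$. On the other hand, $\omega(y)-\omega(x)\ge\log\frac1{6\varepsilon}$ whenever $x\in E$ and $v(y)\ge\frac12$. Therefore
$$|E|\le\frac{Ch^{n/2}}{\log\frac1{6\varepsilon}} .$$

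Now consider $z=\varepsilon(2-u/h)-v$ in $S_{2h}$. It is nonpositive on $\partial S_{2h}$, it can be positive only in $E$, and $Lz\ge-n\Lambda\varepsilon/h-|Lv|$. By (3) and (5),
$$\sup_{S_{2h}}z\le Ch^{1/2}\left(\frac\varepsilon h|E|^{1/n}+\frac{\varepsilon^2}{h^{1/2}}\right)\le C\varepsilon\left(\Big(\log\frac1{6\varepsilon}\Big)^{-1/n}+\varepsilon\right).$$
Fix $\varepsilon$ so small that the right side is at most $\varepsilon/2$. In $S_h$ we have $z\ge\varepsilon-v$, so $v\ge\varepsilon/2$ there. ∎

**Corollary 5.** *There is $\gamma=\gamma(n,\lambda,\Lambda)\in(0,1)$ such that, if $S_H\Subset\Omega$, $0<h\le H$, $v\in W^{2,n}_{\rm loc}(\Omega)$ and $Lv\in L^n(\Omega)$, then*
$$\operatorname*{osc}_{S_h}v\le C\Big(\frac hH\Big)^{\gamma}\Big(\operatorname*{osc}_{S_H}v+H^{1/2}\|Lv\|_{L^n(\Omega)}\Big).$$

*Proof.* Define the nondecreasing function
$$M(h)=\operatorname*{osc}_{S_h}v+\varepsilon^{-2}h^{1/2}\|Lv\|_{L^n(\Omega)}.$$
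For $4h\le H$, put $a=\operatorname{osc}_{S_{4h}}v$ and $b=\varepsilon^{-2}h^{1/2}\|Lv\|_{L^n(\Omega)}$. If $a+b>0$, the function $V=(v-\inf_{S_{4h}}v)/(a+b)$ takes values in $[0,1]$ on $S_{4h}$, and Lemma 4 applies to $V$ or to $1-V$. Thus $\operatorname{osc}_{S_h}v\le(1-\frac\varepsilon2)(a+b)$, which also holds if $a+b=0$. Consequently
$$M(h)\le\big(1-\tfrac\varepsilon2\big)(a+b)+b\le\big(1-\tfrac\varepsilon4\big)(a+2b)=\big(1-\tfrac\varepsilon4\big)M(4h).$$
Define $\gamma$ by $4^{-\gamma}=1-\frac\varepsilon4$. Iterating gives $M(h)\le(4h/H)^\gamma M(H)$ for all $h\le H$. ∎

## 3. Proof of Theorem 2

Constants may now depend also on $\Omega$, $\|\varphi\|_{C^{1,1}}$ and $\alpha$. Write $d(x)=\operatorname{dist}(x,\partial\Omega)$.

Since $\Omega$ is uniformly convex and $C^{1,1}$, there are $\rho,R>0$ with the following property. Any boundary point can be moved to the origin by a rigid motion so that
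$$B_\rho(\rho e_n)\subset\Omega\subset B_R(Re_n).\qquad\text{In particular, }\ |y|^2\le2Ry_n\ \text{ for }y\in\overline\Omega. \tag{6}$$

**Lemma 6.** *There are constants $K,c_0>0$ such that, for all $x\in\Omega$,*
$$|Du(x)|\le K\qquad\text{and}\qquad S_{c_0d(x)^2}(x)\Subset\Omega .$$

*Proof.* The gradient bound is the usual barrier argument. In the coordinates (6), let $\underline u=\varphi+N(|y|^2-2Ry_n)$, with $N$ so large that $D^2\underline u\ge\Lambda^{1/n}I$. Then $\underline u\le u$ on $\partial\Omega$, with equality at $0$, and
$$L\underline u\ge\Lambda^{1/n}\operatorname{tr}U\ge n\Lambda^{1/n}(\det U)^{1/n}\ge Lu .$$
By (3), $\underline u\le u$ in $\Omega$. Hence $u(x_0)-u(x)\le K|x_0-x|$ for all $x_0\in\partial\Omega$ and $x\in\Omega$. If $Du(x)\neq0$, take $x_0$ on the ray from $x$ in the direction $Du(x)$. Convexity gives $|Du(x)|\,|x_0-x|\le u(x_0)-u(x)$, so $|Du(x)|\le K$.

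Now fix $x\in\Omega$ and let $H=\min_{\partial\Omega}(u-\ell_x)$. This is positive because $D^2u>0$. We have $S_h(x)\Subset\Omega$ for every $h<H$, so it suffices to prove $H\ge c\,d(x)^2$. Use the coordinates (6) at a point where the minimum is attained. Then $d(x)\le x_n\le2R$. If $H\ge\min(\rho,x_n/2)$, then $H\ge cx_n^2$ and we are done. So assume $H<\min(\rho,x_n/2)$.

At the origin, $\varphi-\ell_x$ has value $H$, zero tangential gradient and bounded normal derivative. By Taylor's formula and (6),
$$(u-\ell_x)(y)\le H+Cy_n+C|y|^2\le H+C'y_n\qquad\text{for }y\in\partial\Omega .$$
By convexity, $u-\ell_x\le H+C'y_n$ throughout $\Omega$.

Write $y=(y',y_n)$. The disc $\{y_n=H,\ |y'|^2<\rho H\}$ lies in $B_\rho(\rho e_n)\subset\Omega$, and $u-\ell_x\le CH$ on it. Also $u-\ell_x$ vanishes at $x$. Hence $0\le u-\ell_x\le CH$ on the cone with vertex $x$ and this disc as base. The cone has height $x_n-H\ge x_n/2$, so (4) gives
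$$cH^{(n-1)/2}x_n\le CH^{n/2}.$$
Thus $H\ge cx_n^2\ge c\,d(x)^2$. ∎

*Proof of Theorem 2.* We may assume $\|v\|_{C^{0,\alpha}(\partial\Omega)}+\|Lv\|_{L^n(\Omega)}\le1$. By (3), $|v|\le C_0$ in $\overline\Omega$.

We first estimate $v$ near a boundary point, using the coordinates (6). For $t>0$, the cap $G=\Omega\cap\{y_n<t\}$ lies in $B_{\sqrt{2Rt}}(0)$. The two functions
$$z=\pm\big(v-v(0)\big)-(2Rt)^{\alpha/2}-2C_0\,\frac{y_n}t$$
are therefore nonpositive on $\partial G$, and $Lz=\pm Lv$. By (3), $z\le Ct^{1/2}$ in $G$. Given $y\in\Omega$ with $|y|<1$, choose $t=|y|^{1/2}$. Then $y\in G$, and we obtain $|v(y)-v(0)|\le C|y|^{\alpha/4}$. Since $v$ is bounded, it follows that
$$|v(y)-v(x_0)|\le C|y-x_0|^{\alpha/4}\qquad\text{for all }y\in\Omega,\ x_0\in\partial\Omega. \tag{7}$$

Now let $x,y\in\Omega$ and $r=|x-y|>0$. Since $v$ is bounded, we may assume that $r$ is so small that $r\le1$ and $3Kr\le c_0r^{1/2}$.

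If $d(x)\le r^{1/4}$, then $x$ and $y$ lie within $2r^{1/4}$ of the same boundary point. So (7) gives $|v(x)-v(y)|\le Cr^{\alpha/16}$.

If $d(x)>r^{1/4}$, put $h=3Kr$ and $H=c_0r^{1/2}$. By Lemma 6, $y\in S_h(x)$ and $S_H(x)\Subset\Omega$. So Corollary 5 gives $|v(x)-v(y)|\le C(h/H)^\gamma\le Cr^{\gamma/2}$.

This proves the theorem with $\beta=\min(\alpha/16,\gamma/2)$. ∎

## 4. Proof of Theorem 1

Constants now depend on the quantities listed in Theorem 1. Since $p>n$, Sobolev embedding bounds $\varphi$ in $C^{3,1-n/p}(\overline\Omega)$ and $\psi$ in $C^1(\overline\Omega)$.

**Step 1: bounds for the determinant.** Since $Lw=f\le0$, the maximum principle gives $w\ge\inf_\Omega\psi>0$. Next, $(\det U)^{-1/n}=w^\kappa$ with $\kappa=\frac{n-1}{n(1-\theta)}$, and $0<\kappa<1$ because $\theta<1/n$. By (A),
$$\sup_\Omega w\le\sup_{\partial\Omega}\psi+C\|f\|_{L^n}\Big(\sup_\Omega w\Big)^\kappa .$$
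Hence $w\le C$, and so $C^{-1}\le\det D^2u\le C$.

**Step 2: uniform ellipticity.** Theorem 2, with $v=w$ and $\alpha=1$, bounds $w$ in $C^{0,\beta}(\overline\Omega)$. Therefore $\det D^2u=w^{1/(\theta-1)}$ is bounded in the same space. By (D),
$$\|u\|_{C^{2,\sigma}(\overline\Omega)}\le C,\qquad\sigma=\min(\beta,1-n/p).$$
Together with Step 1, this shows that $(U^{ij})$ and $(u^{ij})$ are uniformly elliptic and bounded in $C^{0,\sigma}(\overline\Omega)$. Applying (C) to $w-\psi$ gives $\|w\|_{W^{2,p}}\le C$. Thus $F=\log\det D^2u=(\theta-1)^{-1}\log w$ satisfies
$$\|DF\|_{L^\infty}+\|D^2F\|_{L^p}\le C. \tag{8}$$

**Step 3: linear regularity.** This step is standard, and we include the details. Let $m\in\{1,2\}$ and $1<q<\infty$, and let $z\in W^{m+2,q}(\Omega)$ have zero trace. We claim that
$$\|z\|_{W^{m+2,q}}\le C\Big(\sum_{|\mu|=m}\|u^{ij}D^\mu z_{ij}\|_{L^q}+\|z\|_{W^{m+1,q}}\Big). \tag{9}$$

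To see this, localize by a partition of unity and flatten the boundary by $C^{3,1}$ maps. Since $m+2\le4$, this produces only errors bounded by $C\|z\|_{W^{m+1,q}}$. The new coefficients $a^{ij}$ are again uniformly elliptic and bounded in $C^{0,\sigma}$. In an interior patch, apply (C) to each $D^\mu z$. In a boundary patch, $D^\mu z$ has zero trace when $\mu_n=0$. So (C) bounds all derivatives of order $m+2$ with at most two normal differentiations. The others are bounded successively, for $\mu_n=1,\dots,m$, from
$$a^{nn}D^\mu z_{nn}=a^{ij}D^\mu z_{ij}-\sum_{(i,j)\ne(n,n)}a^{ij}D^\mu z_{ij}.$$
This proves (9).

Differentiating $\log\det D^2u=F$ once and twice gives
$$u^{ij}u_{ijk}=F_k,\qquad u^{ij}u_{ijkl}=F_{kl}+u^{ia}u^{jb}u_{ijk}u_{abl}.$$
Take $z=u-\varphi$. The first identity, (8), and (9) with $(m,q)=(1,2p)$ give $\|u\|_{W^{3,2p}}\le C$. The right side of the second identity is then bounded in $L^p$. Finally, (9) with $(m,q)=(2,p)$ gives $\|u\|_{W^{4,p}(\Omega)}\le C$. ∎

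## References

[C] L. A. Caffarelli, A note on the degeneracy of convex solutions to Monge Ampère equation, *Comm. Partial Differential Equations* 18 (1993), 1213–1217.

[CG] L. A. Caffarelli and C. E. Gutiérrez, Properties of the solutions of the linearized Monge–Ampère equation, *Amer. J. Math.* 119 (1997), 423–465.

[CW] A. Chau and B. Weinkove, Monge–Ampère functionals and the second boundary value problem, *Math. Res. Lett.* 22 (2015); arXiv:1404.2182.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[J] F. John, Extremum problems with inequalities as subsidiary conditions, in *Studies and Essays Presented to R. Courant*, Interscience, 1948, 187–204.

[L1] N. Q. Le, Global second derivative estimates for the second boundary value problem of the prescribed affine mean curvature and Abreu's equations, *Int. Math. Res. Not.* (2013); arXiv:1202.2191.

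[L2] N. Q. Le, $W^{4,p}$ solution to the second boundary value problem of the prescribed affine mean curvature and Abreu's equations, *J. Differential Equations* 260 (2016); arXiv:1506.06727.

[L3] N. Q. Le, The second boundary value problem of the prescribed affine mean curvature equation and related linearized Monge–Ampère equation, lecture notes, arXiv:1702.08366.

[L4] N. Q. Le, *Analysis of Monge–Ampère Equations*, Graduate Studies in Mathematics 240, Amer. Math. Soc., 2024.

[Ma] D. Maldonado, On the $W^{2,1+\varepsilon}$-estimates for the Monge–Ampère equation and related real analysis, *Calc. Var. Partial Differential Equations* 50 (2014), 93–114.

[Mo] J. Moser, A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations, *Comm. Pure Appl. Math.* 13 (1960), 457–468.

[RW] A. Rakshit and D. Wu, Geometric viewpoint of $L^\infty$ estimates for linearized Monge–Ampère equations, arXiv:2610.23848.

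[S1] O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge–Ampère equation, *J. Amer. Math. Soc.* 26 (2013); arXiv:1101.5436.

[S2] O. Savin, Global $W^{2,p}$ estimates for the Monge–Ampère equation, *Proc. Amer. Math. Soc.* 141 (2013); arXiv:1103.0456.

[TW] N. S. Trudinger and X.-J. Wang, Boundary regularity for the Monge–Ampère and affine maximal surface equations, *Ann. of Math.* 167 (2008), 993–1028.
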